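\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\best}{\mathrm{best}}
\newcommand{\trim}{\mathrm{trim}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\select}{\mathrm{select}}
\newcommand{\Left}{\mathrm{Left}}
\newcommand{\Right}{\mathrm{Right}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{Substring Compression in Optimal Time and Almost Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The substring compression problem is to preprocess a string $S$ of length $n$ so that the Lempel--Ziv 1977 (LZ77) parse of any substring can be reported quickly. A parse with $z$ phrases takes $\Omega(z)$ time to report, and this bound has so far been matched only with $O(n^{1+\epsilon})$ space. We achieve $O(z)$ worst-case time with $O(n\log^\epsilon n)$ space, for any constant $\epsilon>0$. With linear space we achieve $O(z\log\log\log n)$ time, improving on $O(z\log^\epsilon n)$. If a parse with $(1+\epsilon)z$ phrases is acceptable, we obtain linear space and $O(z)$ time simultaneously. Our data structures do not store the phrases. They narrow each phrase down to a constant number of possible sources and test these with longest common prefix queries. The techniques include a compact encoding of occurrence lists that trims strings from both ends, and a persistent coarse parse of all suffixes that replaces the search for each phrase by a constant number of steps.
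\end{abstract}

\section{Introduction}

The \emph{substring compression problem}, introduced by Cormode and Muthukrishnan~\cite{CM05}, is to preprocess a string $S$ into a data structure that, given positions $i<j$, returns the compressed form of the substring $S[i,j)$. It models a server that holds a long text and sends parts of it to clients. A client has no access to the rest of the text, so each part must be compressed on its own. The goal is a small data structure whose query time depends on the size of the message and not on the length of the substring.

We consider LZ77~\cite{ZL77} with self-references. Let $n$ be the length of $S$, let $m=j-i$, and let $z$ be the number of phrases in the parse of $S[i,j)$. Space is measured in words. Compressing from scratch takes $\Omega(m)$ time. Storing the parse of every suffix gives $O(z)$ time but may take nearly quadratic space.

Cormode and Muthukrishnan obtained $O(z\log n\log\log n)$ query time. Keller et al.~\cite{KKLL14} reduced the computation of a phrase to $O(1)$ orthogonal range successor queries, and the known structures for those queries give the first three rows of Table~\ref{tab}; see also~\cite{KRRW24}. More recently, Kosolobov~\cite{Kos24} gave a solution based on closed repeats that also finds the closest source of each phrase. Other compression schemes have been studied as well~\cite{Kop24}. Query time $O(z)$ is the natural target~\cite{Lew13}, but to our knowledge it has only been reached with polynomially superlinear space.

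\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
Space & Query time & Reference\\
\hline
$O(n)$ & $O(z\log^\epsilon n)$ & \cite{KKLL14,NN12}\\
$O(n\log\log n)$ & $O(z\log\log n)$ & \cite{KKLL14,Zho16}\\
$O(n^{1+\epsilon})$ & $O(z)$ & \cite{KKLL14,CIKRTW12}\\
$O(n\log n)$ & $O(z\log\log m)$ & \cite{Kos24}\\
\hline
$O(n)$ & $O(z\log\log\log n)$ & Theorem~\ref{thm:main}\\
$O(n\log^\epsilon n)$ & $O(z)$ & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Bounds for LZ77 substring compression. Here $\epsilon>0$ is any constant.}
\label{tab}
\end{table}

We show that almost linear space suffices.

\begin{theorem}\label{thm:main}
For any integer $2\le R\le\log n$, the LZ77 substring compression problem can be solved in $O(nR)$ space and $O(zt)$ worst-case query time, where $t=1+\log(\log\log n/\log R)$. In particular, it can be solved in
\begin{enumerate}
\item $O(n\log^\epsilon n)$ space and $O(z)$ time, for any constant $\epsilon>0$, and in
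\item $O(n)$ space and $O(z\log\log\log n)$ time.
\end{enumerate}
\end{theorem}

The first time bound is optimal. The second improves both of the first two rows of Table~\ref{tab}. The alphabet may be any set of word-sized integers, queries are deterministic, and every phrase except possibly the last is reported with its closest source. The data structure is built in $n\log^{O(1)}n$ expected time, which is slower than the $O(n\sqrt{\log n})$ time known for the first two rows~\cite{BP16,GHN20}. We do not obtain linear space and $O(z)$ time together for the exact parse. We do obtain both if the parse may be slightly longer (Theorem~\ref{thm:approx}).

A related structure is the phrase trie of Bille, G{\o}rtz, and Steiner~\cite{BGS23}, which represents the LZ77 parses of all suffixes of $S$ in linear space. Their key idea is that a phrase need not be stored: once a copy distance is proposed, one longest common prefix query on $S$ tells how far the copy matches. In their problem the distances come from a compressed pattern, so the trie checks parses but does not produce them. We keep the test, and build a structure that proposes $O(1)$ distances per phrase, one of which is correct. Our structure also resembles their slice tree decomposition in separating the search into ranges of lengths that double.

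Three further ingredients are needed. The first is an encoding of the occurrence lists of $S$, from which any possible source is decoded in $O(t)$ time. It is a form of ball inheritance~\cite{CLP11} combined with consistent sampling of substrings~\cite{KRRW24}. The gain over general ball inheritance comes from the fact that a string can be trimmed at both ends, so $r$ steps offer $r^2$ places to stop. The second is a bound on the gaps between possible sources, which lets us search among them with $O(1)$ bits each and $O(1)$ decodings. The third is a coarse parse, obtained by merging neighboring phrases as in~\cite{FGGK15}, which we maintain for all suffixes in a persistent list. It carries search positions from one phrase to the next, in the manner of fractional cascading~\cite{CG86}.

Section~\ref{sec:prelim} collects notation and tools, and Section~\ref{sec:simple} gives a simple solution. Sections~\ref{sec:lists} and~\ref{sec:blind} reduce its space. Sections~\ref{sec:slices} and~\ref{sec:guide} remove the search for each phrase and complete the proof of Theorem~\ref{thm:main}. Section~\ref{sec:approx} treats approximate parses.

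\section{Preliminaries}\label{sec:prelim}

We use the word RAM with words of $\Omega(\log n)$ bits. Logarithms are binary, and $n$ exceeds a suitable constant. We write $S[a,b)=S[a]\cdots S[b-1]$ and denote the empty string by $\Lambda$. By padding, we assume that $S[0]$ and $S[n-1]$ occur nowhere else in $S$. The \emph{periodicity lemma}~\cite{FW65} says that a string of length at least $\pi+\pi'$ with periods $\pi$ and $\pi'$ has period $\gcd(\pi,\pi')$.

\paragraph{Longest Common Prefix}
Let $\lcp(p,q)$ be the length of the longest common prefix of $S[p,n)$ and $S[q,n)$. We store an $O(n)$ space structure that computes it in constant time~\cite{Wei73,HT84}.

\paragraph{LZ77}
For $i\le x<y$, the interval $[x,y)$ is \emph{$i$-repeated} if $S[x,y)$ has an occurrence starting in $[i,x)$. Such an occurrence is a \emph{source}. The property is inherited by subintervals and is preserved when $i$ decreases. The parse of $S[i,j)$~\cite{ZL77,SS82} is formed from left to right. The phrase at $p$ is the longest $i$-repeated interval $[p,e)$ with $e\le j$, reported as the distance to a source and a length. If there is no such interval, the phrase is the letter $S[p]$.

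\paragraph{Weights}
For a substring $X$ of $S$, let $\Occ(X)$ be the sorted list of its starting positions, with $\Occ(\Lambda)=\{0,\dots,n\}$. Let $\occ(X)=|\Occ(X)|$. The \emph{weight} of $X$ is $w(X)=\lfloor\log\occ(X)\rfloor$. Extending a string never increases its weight. We often use the following fact.
\begin{quote}
(W) Two distinct strings of equal length with a common prefix $Y$ cannot both have weight $w(Y)$. The same holds for a common suffix.
\end{quote}
Indeed, the two strings would account for $2^{w(Y)+1}>\occ(Y)$ distinct occurrences of $Y$.

\paragraph{Standard Data Structures}
Each of the following has constant query time. The space bounds omit $O(1)$ words per structure and shared tables of $O(n)$ words.
\begin{itemize}
\item A \emph{fusion tree} supports predecessor search among $\log^{O(1)}n$ integers in linear space~\cite{FW93}.
\item A bit vector of length $s$ supports rank and select in $O(s)$ bits~\cite{RRR07}.
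\item An \emph{indexable dictionary} stores $s$ integers from $[1,u]$ in $O(s(1+\log(u/s)))$ bits, and returns the $k$th smallest member or the rank of a given member~\cite{RRR07}. (One may use Elias--Fano coding, and store each member's rank within its bucket under a minimal perfect hash function~\cite{HT01}.)
\item An ordered tree with $s$ nodes, identified by their preorder numbers, supports level ancestor queries in $O(s)$ bits~\cite{NS14}.
\item A linked list with $O(1)$ fields per node can be made \emph{partially persistent}. Each change takes $O(1)$ amortized words, and each step in an old version takes $O(1)$ worst-case time~\cite{DSST89}.
\end{itemize}

\section{A Simple Data Structure}\label{sec:simple}

We first express a phrase as the answer to a predecessor query. The \emph{length} of a distance $d\in[1,p]$ at position $p$ is $\lcp(p,p-d)$. We call $d$ a \emph{record} of $p$ if it is longer than every smaller distance. The \emph{row} of $p$ is the list $1=d_1<d_2<\cdots$ of its records. For $1\le D\le p$, let $\best(p,D)$ be the largest record of $p$ that is at most $D$. Equivalently, it is the smallest distance of maximum length in $[1,D]$.

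To parse $S[i,j)$ we report the letter $S[i]$. At each later phrase start $p$ we compute $d=\best(p,p-i)$ and its length $\lambda$. We report $S[p]$ if $\lambda=0$, and $(d,\min(\lambda,j-p))$ otherwise. The rest of the proof of Theorem~\ref{thm:main} is about computing $\best(p,p-i)$.

Records of positive length are the right closed repeats of Kosolobov~\cite{Kos24}, who showed that there are $O(n\log n)$ of them; see also~\cite{BDFP22}. We need the stronger statement that consecutive records are rarely close. The proof uses a potential of logarithmic gaps, as in the analysis of mergeable dictionaries~\cite{IO10}.

\begin{lemma}\label{lem:gaps}
There are $O(n\log n)$ records. Moreover, summing over all pairs $d_k,d_{k+1}$ of consecutive records in all rows,
\[
\sum\log\frac{d_{k+1}}{d_{k+1}-d_k}\le n\log n .
\]
\end{lemma}

\begin{proof}
Let $g_\lambda(q)$ be the smallest $e\ge1$ with $q+e<n$ and $\lcp(q,q+e)\ge\lambda$, or $n$ if there is none. It is nondecreasing in $\lambda$. Consider records $d_k,d_{k+1}$ of $p$. Let $\lambda$ be the length of $d_k$, and let $q=p-d_{k+1}$. Then $q$ is the last position before $p$ with $\lcp(p,q)\ge\lambda+1$, so $g_{\lambda+1}(q)=d_{k+1}$. Also $\lcp(q,p-d_k)\ge\lambda$, so $g_\lambda(q)\le d_{k+1}-d_k$. The pair $(q,\lambda)$ determines $p$ and $k$. Hence the sum is at most
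\[
\sum_q\sum_\lambda\log\frac{g_{\lambda+1}(q)}{g_\lambda(q)}\le n\log n .
\]
The sum of $\log(d_{k+1}/d_k)$ telescopes within each row, so it is also at most $n\log n$. Each pair contributes at least $2$ to the two sums together, because $d_{k+1}^2\ge4d_k(d_{k+1}-d_k)$. Thus there are at most $n\log n$ pairs.
\end{proof}

Storing each row in a y-fast trie~\cite{Wil83} gives $O(n\log n)$ space and $O(z\log\log n)$ time, which is essentially the solution in~\cite{Kos24}. A random binary string has $\Omega(n\log n)$ records~\cite{Kos24}, so in linear space we can afford only $O(1)$ bits per record.

\section{Space Efficient Occurrence Lists}\label{sec:lists}

In this section we encode the lists from which the records will be recovered. A substring $Y$ is a \emph{head} if it is empty or if deleting its last letter increases its weight. A nonempty head ends at the first letter of a suffix tree edge, so there are $O(n)$ heads. The heads occurring at one position have distinct weights, so the sum of $\occ(Y)$ over all heads is $O(n\log n)$. For each head $Y$ we will support $\select_Y(k)$, the $k$th element of $\Occ(Y)$, and $\rank_Y(p)$, the index of a given $p\in\Occ(Y)$.

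\paragraph{Links}
Suppose $Y$ occurs in $X$ at offset $o$. A \emph{link} from $X$ to $Y$ consists of $o$, a pointer to the node for $Y$, and an indexable dictionary on $\{\rank_Y(p+o):p\in\Occ(X)\}$. It reduces $\rank_X$ to $\rank_Y$ and $\select_X$ to $\select_Y$ in constant time. Its size is
\begin{equation}\label{eq:link}
O\bigl(\occ(X)(1+w(Y)-w(X))+\log n\bigr)\text{ bits}.
\end{equation}
Both operations are trivial for $\Lambda$. It therefore suffices to give each head a short path of links to $\Lambda$.

\paragraph{Trimming}
Let $\trim_r(X)$ be $X$ with $r$ letters removed from each end, or $\Lambda$ if $|X|\le2r$. Define
\[
\mu_r(X)=\occ(X)\bigl(w(\trim_r(X))-w(X)\bigr).
\]
This quantity is nonnegative and nondecreasing in $r$.

\begin{lemma}\label{lem:mass}
The sum of $\mu_r(X)$ over all distinct nonempty substrings $X$ is $O(rn\log n)$.
\end{lemma}

\begin{proof}
Put $W(a,b)=w(S[a,b))$ for $a<b$, and $W(a,b)=w(\Lambda)$ for $a\ge b$. The sum equals
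\[
\sum_{0\le a<b\le n}\bigl(W(a,b-r)-W(a,b)\bigr)+\sum_{0\le a<b\le n}\bigl(W(a+r,b-r)-W(a,b-r)\bigr).
\]
The function $W$ is monotone in each argument and takes values in $[0,w(\Lambda)]$. So the first sum telescopes to at most $r\,w(\Lambda)$ for each $a$, and the second does so for each $b$.
\end{proof}

The next lemma shows that, apart from periodic cases, links can be directed to about a $1/r^2$ fraction of all substrings. A string $Z$ is \emph{$r$-terminal} if it has a period at most $r$ and either $|Z|=2r$, or $|Z|>2r$ and $Z$ is a head.

\begin{lemma}\label{lem:sample}
For every $r\ge2$ there is a random set $C_r$, containing each substring with probability at most $(1+2\ln r)/r^2$, for which the following always holds. Every substring $X$ has a substring $Z=\nxt_r(X)$ such that $w(Z)\le w(\trim_{2r}(X))$ and
\begin{enumerate}
\item[(a)] $Z=\Lambda$, or
\item[(b)] $Z$ is $r$-terminal, or
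\item[(c)] $Z\in C_r$ and $\mu_{2r}(Z)\ge\occ(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mark each distinct substring independently with probability $q=(2\ln r)/r^2$. For $|U|\ge2r$, the \emph{square} of $U$ consists of the strings $U[a,|U|-b)$ with $0\le a,b<r$. Let $C_r$ contain the marked strings, and every $U$ whose square consists of $r^2$ distinct unmarked strings. A given string is in $C_r$ with probability at most $q+e^{-qr^2}=(1+2\ln r)/r^2$.

Let $h=w(\trim_{2r}(X))$. If $h=w(\Lambda)$, take $Z=\Lambda$. Otherwise let $s\ge0$ be maximal with $w(\trim_{s+2r}(X))=h$, and put $X'=\trim_s(X)$. Then $|X'|>4r$ and $w(\trim_{2r+1}(X'))>h$. The string $M=\trim_r(X')$ has length greater than $2r$ and weight at most $h$.

If $M$ has a period at most $r$, let $Z$ be its shortest prefix of length at least $2r$ and weight $w(M)$. This gives (b).

Otherwise consider the square of $U=\trim_1(X')$. All its members contain $M$. If two of them were equal, they would be shifted by some $0<\delta<r$ within $U$. Their union, and hence $M$, would then have period $\delta$. So the members are distinct. Let $Z$ be a marked member if there is one, and $Z=U$ otherwise. Then $Z\in C_r$ and $w(Z)\le w(M)\le h$. Finally, $\trim_{2r}(Z)$ is a substring of $\trim_{2r+1}(X')$, so its weight exceeds $w(Z)$. This gives (c).
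\end{proof}

\subsection{The Data Structure}
Let $r_1=R$ and $r_{k+1}=\lceil r_k^{3/2}\rceil$. Let $K$ be the first index with $r_K\ge\log^2n$. Then $K=O(t)$ and $r_K=O(\log^3n)$. A string is \emph{frequent} if it has at least $\log n$ occurrences, and \emph{rare} otherwise. We create the following nodes, each with one outgoing link. A string that plays several roles gets one node for each role.
\begin{itemize}
\item \emph{Level nodes.} The nonempty frequent heads form level $0$. A node $X$ on level $k<K$ links to $\nxt_{r_{k+1}}(X)$. In case (c) of Lemma~\ref{lem:sample} the target becomes a node on level $k+1$. In case (b) it is one of the nodes in the next two items. Nodes on level $K$ link to $\Lambda$.
\item \emph{Ladder nodes.} For $1\le k\le K$, each frequent string of length $2r_k$ links to its prefix of length $2r_{k-1}$, or to $\Lambda$ if $k=1$.
\item \emph{Periodic nodes.} For $1\le k\le K$, each frequent $r_k$-terminal string longer than $2r_k$ links to the ladder node of its prefix of length $2r_k$.
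\item \emph{Rare nodes.} Each rare head links to a node for its shortest rare prefix, which links to $\Lambda$.
\end{itemize}
Substrings of frequent strings are frequent, so all targets exist. Every head reaches $\Lambda$ in $O(K)$ links, and a query follows this path.

\subsection{Analysis}
For a frequent string the term $\log n$ in~\eqref{eq:link} is absorbed by the first term. By Lemma~\ref{lem:mass}, level $0$ takes $O(n\log n+\sum_X\mu_{2R}(X))=O(Rn\log n)$ bits.

A node $X$ on level $1\le k<K$ has $\occ(X)\le\mu_{2r_k}(X)\le\mu_{2r_{k+1}}(X)$, so its link takes $O(\mu_{2r_{k+1}}(X))$ bits. Since $X\in C_{r_k}$, Lemmas~\ref{lem:mass} and~\ref{lem:sample} bound the expected size of the level by
\[
O\left(\frac{\log r_k}{r_k^2}\cdot r_{k+1}\,n\log n\right)=O\left(\frac{\log r_k}{\sqrt{r_k}}\,n\log n\right)
\]
bits. These bounds sum to $O(n\log n)$. A node $X$ on level $K$ takes $O(\occ(X)\log n)=O(\mu_{2r_K}(X)\log n)$ bits. The expected total for this level is $O(n\log^2n\cdot(\log r_K)/r_K)=O(n\log n)$. We fix a choice of the random sets that meets the overall bound.

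For the ladder nodes, the weight differences telescope at each position of $S$. They take $O(n(K+\log n))$ bits.

For the periodic nodes, fix $k$ and a ladder string $V$ of length $2r_k$. By the periodicity lemma, every $r_k$-terminal string with prefix $V$ continues the smallest period of $V$. The periodic nodes linking to $V$ are therefore prefixes of one another. As they are heads, their weights are distinct and smaller than $w(V)$. The one of weight $w(V)-s$ has at most $2^{1-s}\occ(V)$ occurrences. Together they take $O(\occ(V)\sum_s(1+s)2^{-s})=O(\occ(V))$ bits. Summing over $V$ and $k$ gives $O(nK)$ bits.

Rare strings have weight at most $\log\log n$, so each position is an occurrence of $O(\log\log n)$ rare heads. The links from the rare heads thus take $O(n(\log\log n)^2+n\log n)$ bits. The shortest rare prefixes have disjoint occurrence lists, so their links take $O(n\log n)$ bits. We have shown the following.

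\begin{lemma}\label{lem:lists}
In $O(nR)$ space we can support $\rank_Y$ and $\select_Y$ for all heads $Y$ in $O(t)$ time.
\end{lemma}

\section{Blind Search in Rows}\label{sec:blind}

We now represent the rows without storing the distances or the lengths of the records. We first decode a record from its index, and then search a short list of records with $O(1)$ decodings.

\subsection{Decoding a Record}
For a head $Y$, let $A_Y[k]$ be the length of the longest prefix of $S[\select_Y(k),n)$ that has weight $w(Y)$. By (W), if $X$ has prefix $Y$ and weight $w(Y)$, then
\begin{equation}\label{eq:A}
\select_Y(k)\in\Occ(X)\iff A_Y[k]\ge|X| .
\end{equation}
Let $T_Y$ be the tree in which the parent of $k$ is the largest $k'<k$ with $A_Y[k']>A_Y[k]$, or an extra root $0$ if there is none. Its preorder is $0,1,2,\dots$~\cite{FH11}. We store $T_Y$ in $O(\occ(Y))$ bits and discard $A_Y$.

The \emph{weight} of a record of $p$ of length $\lambda$ is $w(S[p,p+\lambda))$. Weights do not increase along a row. For each row we store, in unary, the number of records of each weight. We also store the tree of all heads, ordered by the prefix relation. Each position $p$ has a pointer to the longest head occurring at $p$, and a bit mask of the weights of the heads occurring at $p$. By Lemma~\ref{lem:gaps}, all of this takes $O(n\log n)$ bits.

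\begin{lemma}\label{lem:decode}
Given $p$ and $k$, we can compute the $k$th record of $p$ in $O(t)$ time.
\end{lemma}

\begin{proof}
Rank and select on the unary counts give the weight $h$ of the record, and the number $c$ of earlier records of weight $h$. A level ancestor query gives the head $Y$ of weight $h$ occurring at $p$. Let $v_0=\rank_Y(p)-1$, and let $v_1,v_2,\dots$ be its successive ancestors in $T_Y$. We return $p-\select_Y(v_c)$.

To see that this is correct, let $\lambda$ be the length of the record. For $|Y|\le\lambda'\le\lambda$, the string $S[p,p+\lambda')$ has weight $h$. By~\eqref{eq:A}, its last occurrence before $p$ is $\select_Y(v_s)$ for the first $s$ with $A_Y[v_s]\ge\lambda'$. Let $s^*$ be this index for $\lambda'=\lambda$, so that the record is $p-\select_Y(v_{s^*})$. For $s<s^*$, the distance $p-\select_Y(v_s)$ is a record of length exactly $A_Y[v_s]<\lambda$, and it has weight $h$. Conversely, an earlier record of weight $h$ has length in $[|Y|,\lambda)$, so it is one of these. Hence $s^*=c$.
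\end{proof}

\subsection{Searching a Short List}
Consider a family of $O(n)$ \emph{short lists}. Each is a subsequence of one row and has $\log^{O(1)}n$ elements, and each record belongs to $O(1)$ lists. We assume that an index in a list can be converted to an index in the row in constant time.

Suppose a record $d_k$ belongs to a list and is not its last element. Let $d_{k+1}$ be its successor in the \emph{row}, and let $f=\lfloor\log(d_{k+1}-d_k)\rfloor$. The \emph{separator} of $d_k$ is the largest multiple $s$ of $2^f$ with $s\le d_{k+1}$. Then $d_k<s\le d_{k+1}$, and the \emph{mantissa} $s/2^f$ has at most $2+\log(d_{k+1}/(d_{k+1}-d_k))$ bits. Separators play the role of the 2-fattest numbers in z-fast tries~\cite{BBV10}.

We encode each separator $s$ by the increase of $\lfloor\log s\rfloor$ over the previous separator, in unary, followed by its mantissa in a self-delimiting code of linear length. The unary parts take $O(\log n)$ bits per list, plus $O(1)$ bits per element. By Lemma~\ref{lem:gaps}, all codes together take $O(n\log n)$ bits.

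Cut the separators of each list greedily into \emph{chunks}. A chunk holds one separator in full, its index, and as many of the following codes as fit in $\frac14\log n$ bits. There are $O(n)$ chunks in total. Each list has a fusion tree on the first separators of its chunks.

Given $D$, we count the separators that are at most $D$. The fusion tree finds the right chunk. The count within the chunk depends only on its codes, the bit lengths of $D$ and of its first separator, and the leading $\frac14\log n$ bits of $D$. It is read from a shared table with $\sqrt n\log^{O(1)}n$ entries. If the total count is $c$, then the first $c$ elements of the list are at most $D$, and the elements from number $c+2$ on exceed $D$. Decoding elements $c$ and $c+1$ finishes the search.

\begin{lemma}\label{lem:short}
With $O(n)$ additional space, we can find the largest element at most $D$ in a given short list, or determine that there is none, in $O(t)$ time.
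\end{lemma}

\section{Slice Solution for Long Phrases}\label{sec:slices}

A row may be much longer than a short list. In this section we compute $\best(p,D)$ for $D=p-i$ in $O(t)$ time, provided that we are given one search position, called a finger. The next section supplies the fingers.

Let $L$ be the smallest power of two with $L\ge\log^4n$. A \emph{scale} is a power of two $\ell$ with $L\le\ell\le n$. A record is \emph{short} if its length is less than $L$, and it \emph{has scale} $\ell$ if its length is in $[\ell,2\ell)$.

\paragraph{Closed Repeats}
Following~\cite{Kos24}, a \emph{closed repeat} is a triple $(a,b,d)$ with $a<b$ and $d\ge1$ such that $S[a,b)=S[a-d,b-d)$, $S[a-1]\ne S[a-d-1]$, $S[b]\ne S[b-d]$, and no occurrence of $S[a,b)$ starts strictly between $a-d$ and $a$. A record $d$ of $p$ of length $\lambda>0$ determines a closed repeat with $a\le p$ and $b=p+\lambda$: extend the match to the left as far as possible. The unique end letters keep all indices in range.

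For a position $x$, define
\begin{align*}
\Left(x)&=\{a\in[1,x]: w(S[a-1,x))<w(S[a,x))\},\\
\Right(x)&=\{b\in[x,n): w(S[x,b+1))<w(S[x,b))\}.
\end{align*}
Both sets have $O(\log n)$ elements. A closed repeat $(a,b,d)$ is \emph{exceptional at $x$} if $a\le x\le b$, $a\notin\Left(x)$, and $b\notin\Right(x)$. Long closed repeats can be numerous~\cite{Kos24}, but few of them are exceptional at a typical position. The charging argument is a two-sided version of the one used for irreducible LCP values~\cite{KMP09}.

\begin{lemma}\label{lem:exc}
There are $O(n\log^2n)$ pairs of a position $x$ and a closed repeat that is exceptional at $x$.
\end{lemma}

\begin{proof}
The strings $S[a-1,x)$ and $S[a-d-1,x-d)$ are distinct one-letter extensions of $S[a,x)$. The first has the same weight as $S[a,x)$, so by (W) the second has smaller weight. Thus $a-d\in\Left(x-d)$. Symmetrically, $b-d\in\Right(x-d)$. There are therefore $O(n\log^2n)$ possible triples $(x-d,a-d,b-d)$. Such a triple determines $d$, since $a$ is the first occurrence of $S[a-d,b-d)$ after $a-d$.
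\end{proof}

\paragraph{Windows}
At scale $\ell$, the \emph{window} of a distance $d$ is $\lfloor2d/\ell\rfloor$.

\begin{lemma}\label{lem:ap}
The records of a row that have length at least $\ell$ and lie in one window form an arithmetic progression.
\end{lemma}

\begin{proof}
Suppose row $p$ has at least two such records. Their sources are occurrences of $X=S[p,p+\ell)$ less than $\ell/2$ apart. Let $\pi<\ell/2$ be the smallest period of $X$. By the periodicity lemma, the occurrences of $X$ from the leftmost to the rightmost of these sources are spaced exactly $\pi$ apart. They lie in one maximal interval $[e',e)$ with period $\pi$. Let $\alpha$ be the length of the longest prefix of $S[p,n)$ with period $\pi$. Each of these occurrences $q$ has $\lcp(p,q)\ge\min(\alpha,e-q)$, with equality unless $\alpha=e-q$.

Let $d<d'$ be consecutive records among those considered, and let $q=p-d$. If $e-q\ge\alpha$, then $\lcp(p,q)\ge\alpha=\lcp(p,p-d')$, which is impossible. So $\lcp(p,q)=e-q<\alpha$. The preceding occurrence $q-\pi$ then gives a longer match, and hence $d'=d+\pi$.
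\end{proof}

\subsection{The Data Structure}
For each scale $\ell$ we choose a residue class modulo $\ell$ that contains the position $x$ of only $O(n\log^2n/\ell)$ of the pairs in Lemma~\ref{lem:exc}. A \emph{cell} is a pair $(\ell,x)$ with $x\in[0,n)$ in this class. Let $x_\ell(p)$ be the smallest member of the class that is at least $p$. If $p$ has a record of scale $\ell$ and length $\lambda$, then $p\le x_\ell(p)<p+\ell\le p+\lambda<n$.

\paragraph{Local lists}
The \emph{local list} of $p$ contains all short records of $p$ and its first record of each scale. It also contains, for each $\ell$, the records of scale $\ell$ whose length $\lambda$ satisfies $p+\lambda\in\Right(x_\ell(p))$. It has $O(L)$ elements. We mark them in a bit vector over the row and store the list using Lemma~\ref{lem:short}.

\paragraph{Slices}
The \emph{special rows} of a cell $(\ell,x)$ are the positions $\max(a,x-\ell)$ for $a\in\Left(x)$. We keep them in a fusion tree. The \emph{slice} of a special row consists of its records with length in $[\ell,3\ell)$. We cut each slice into \emph{groups} of $\lceil\log^2n\rceil$ consecutive records, the last possibly smaller, and store the groups using Lemma~\ref{lem:short}. The first record of each group, other than the first group, is a \emph{pivot}.

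\paragraph{Exceptional repeats}
For a cell $(\ell,x)$, let $E$ be the list of closed repeats that are exceptional at $x$, sorted by distance. We say that one entry is \emph{better} than another if it has larger $b$, or equal $b$ and smaller $d$. Give each entry the \emph{key} $\max(a,x-\ell)$, and divide $[x-\ell,x]$ into $O(\sqrt\ell)$ buckets of width $\lceil\sqrt\ell\,\rceil$. Each entry $e$ stores the following information about the prefix of $E$ that ends with $e$:
\begin{itemize}
\item for each bucket, the last entry with key in that bucket, and the best entry with key in an earlier bucket;
\item for each value $y$ in the bucket of $e$, the best entry with key in that bucket and at most $y$.
\end{itemize}
Given $e$ and $p\in(x-\ell,x]$, three lookups find the best entry with $a\le p$ in this prefix.

\paragraph{Catalogs}
The \emph{catalog} of a cell is the sorted list of the windows that contain a pivot of one of its slices or the distance of an entry of $E$. For each window in the catalog we store the following.
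\begin{itemize}
\item For each slice, the number of pivots in earlier windows, and the first value, step, and number of its pivots in this window. These pivots form an arithmetic progression by Lemma~\ref{lem:ap}.
\item The last entry of $E$ in an earlier window.
\item If the window contains distances from $E$, a two-level table that maps each value $D$ in the window to the last entry with distance at most $D$. It has $O(\sqrt\ell)$ parts of width $\lceil\sqrt\ell\,\rceil$. A part containing such a distance has a full table, and any other part has a single answer.
\end{itemize}
The \emph{finger} $f(\ell,x,i)$ is the number of windows in the catalog of $(\ell,x)$ that are at most $\lfloor2(x-i)/\ell\rfloor$.

\subsection{Algorithm}
Given $p>i$, put $D=p-i$ and proceed as follows.
\begin{enumerate}
\item Find the largest element at most $D$ in the local list of $p$, and compute its length by an $\lcp$ query. If it is short, return it. Otherwise it is the first \emph{candidate}. Let $\ell$ be its scale, and let $x=x_\ell(p)$.
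\item Obtain $f(\ell,x,i)$. Since $0\le(x-i)-D<\ell$, at most two steps back in the catalog lead to its last window that is at most $\lfloor2D/\ell\rfloor$. This window gives, in constant time, the number of pivots at most $D$ in any slice and the last entry of $E$ with distance at most $D$. If there is no such window, there are no such pivots or entries.
\item Let $p^*$ be the largest special row of $(\ell,x)$ with $p^*\le p$. The number of pivots at most $D$ identifies a group in its slice. Search that group to find the largest record at most $D$ in the slice. This is the second candidate.
\item Find the best entry of $E$ with $a\le p$ and $d\le D$. Its distance is the third candidate.
\item Ignore candidates that do not exist. Compute $\lcp(p,p-d)$ for each remaining candidate $d$ and return the longest, breaking ties by smaller distance.
\end{enumerate}

\subsection{Correctness}
Let $d=\best(p,D)$. If $d$ is short, it is in the local list, and step~1 returns it. Otherwise the first record with the same scale as $d$ is in the local list and is at most $d$. So step~1 finds a record with the same scale $\ell$ as $d$. All candidates lie in $[1,D]$, and it remains to show that $d$ is one of them. Let $(a,b,d)$ be its closed repeat, so that $a\le p\le x<b$.

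If $b\in\Right(x)$, then $d$ is in the local list and is the first candidate.

If $a\in\Left(x)$, then $\max(a,x-\ell)\le p$ is a special row. So $p^*$ exists, $a\le p^*\le p$, and $p-p^*\le\ell$. The distance $d$ has length $b-p^*\in[\ell,3\ell)$ at $p^*$. Suppose $d'\le D$ has length at least $b-p^*$ at $p^*$. Then
\[
\lcp(p,p-d')=\lcp(p^*,p^*-d')-(p-p^*)\ge b-p .
\]
By the choice of $d$, equality holds and $d'\ge d$. Hence $d$ is the largest record of $p^*$ that is at most $D$, and it lies in the slice. It is the second candidate.

Otherwise $(a,b,d)$ is in $E$. Every entry $(a',b',d')$ with $a'\le p$ has $b'\ge x\ge p$, and so $\lcp(p,p-d')=b'-p$. Thus $(a,b,d)$ is the best such entry with distance at most $D$, and $d$ is the third candidate.

\subsection{Analysis}
The algorithm makes at most two searches in short lists, and everything else takes constant time.

There are $O(n/L)$ cells, each with $O(\log n)$ special rows. A row is special for at most two cells of each scale, and a length lies in $[\ell,3\ell)$ for at most two scales. So each record is in $O(1)$ slices. By Lemma~\ref{lem:gaps} there are $O(n/\log n)$ pivots and $O(n)$ groups, and Lemma~\ref{lem:short} applies.

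The lists $E$ of scale $\ell$ have $O(n\log^2n/\ell)$ entries in total. The tables take $O(\sqrt\ell)$ words per entry, which sums to $\sum_\ell O(n\log^2n/\sqrt\ell)=O(n)$. The catalogs have $O(n/\log n)$ windows in total, each with $O(\log n)$ further words. We obtain the following.

\begin{lemma}\label{lem:slices}
In $O(nR)$ space we can compute $\best(p,p-i)$ in $O(t)$ time, given one finger. A finger is needed only if the answer has some scale $\ell$, and it is then $f(\ell,x_\ell(p),i)$. The catalogs have total size $O(n/\log n)$.
\end{lemma}

\section{Finding the Fingers}\label{sec:guide}

We attach the fingers to a coarse parse of $S[i,n)$, called the guide. It stays close to the LZ77 parse, but it changes very little as $i$ varies.

\subsection{The Data Structure}
Let $G_n=\{n\}$. To obtain the \emph{guide} $G_i$ from $G_{i+1}$, first insert $i$ if it is a multiple of $L$. Then, as long as there are three consecutive elements $u<y<v$ such that $[u,v)$ is $i$-repeated, delete $y$. There are $O(n/L)$ insertions and deletions in total. By induction, the following properties hold.
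\begin{enumerate}
\item[(G1)] The first element of $G_i$ is less than $i+L$. For consecutive elements $u<y$, either $y-u\le L$ or $[u,y)$ is $i$-repeated.
\item[(G2)] No $i$-repeated interval $[p,e)$ has three elements of $G_i$ in $[p,e]$.
\end{enumerate}

For $y\in G_i$, let $y^-$ be its predecessor, or $y-L$ if it has none. Let $y^{++}$ be its second successor, or $n$ if it has none. We say that $y$ \emph{serves} the cell $(\ell,x)$ if
\[
\ell\le y^{++}-y^-\qquad\text{and}\qquad|x-y|\le2\ell .
\]
It serves at most five cells of each scale. It points to an array of $O(\log n)$ words that holds $f(\ell,x,i)$ for the cells it serves, indexed by $\log\ell$ and $\lfloor(x-y+2\ell)/\ell\rfloor$.

We store the guides as versions of one partially persistent linked list, created for $i=n,\dots,0$, with a pointer to the start of each version. Whenever the contents of an array should change, we allocate a new array and update the pointer in the list.

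\subsection{Algorithm}
To parse $S[i,j)$, we compute the phrases as in Section~\ref{sec:simple} and walk through $G_i$ at the same time. At a phrase start $p$ we advance to the first element $y\ge p$. We then apply Lemma~\ref{lem:slices}, reading the finger from the array of $y$ if one is needed.

\subsection{Correctness}
Suppose $\best(p,p-i)$ has scale $\ell$ and length $\lambda\in[\ell,2\ell)$, and let $x=x_\ell(p)$. We show that $y$ serves $(\ell,x)$.

By (G1) we have $y^-<p$, and either $y-p<L\le\lambda$ or $[p,y)$ is $i$-repeated. In both cases $y\le p+\lambda$. Since $p\le x<p+\ell$, it follows that $|x-y|\le2\ell$. The interval $[p,p+\lambda)$ is $i$-repeated, so (G2) gives $p+\lambda\le y^{++}$. Hence $y^{++}-y^-\ge\lambda\ge\ell$.

\subsection{Analysis}
By (G2), each phrase contains at most two elements of $G_i$. The walk therefore takes $O(z)$ steps, and the query takes $O(zt)$ time.

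For the space, we claim that at most $15$ elements of $G_i$ serve a given cell $(\ell,x)$. They all lie in $I=[x-2\ell,x+2\ell]$. Apart from the first and the last two elements of $G_i\cap I$, each of them has an interval $[y^-,y^{++}]\subseteq I$ of length at least $\ell$. Every gap of $G_i$ lies in at most three of these intervals, so there are at most $12$ of them. This proves the claim.

An insertion or deletion changes $y^-$ or $y^{++}$ for $O(1)$ elements. As $i$ decreases, a finger only increases, so the number of finger changes is at most the total size of the catalogs. By the claim, each such change affects $O(1)$ arrays. In total we allocate $O(n/\log n)$ arrays of $O(\log n)$ words, and make $O(n/\log n)$ changes to the list. The guides thus take $O(n)$ space. Together with Lemma~\ref{lem:slices}, this proves Theorem~\ref{thm:main}.

\subsection{Preprocessing}
We temporarily store the suffix array, an $\lcp$ structure, and a range tree on the suffix array. For any substring $X=S[a,b)$, these give in polylogarithmic time a canonical name (its suffix array interval and length), $\occ(X)$, and rank, select, predecessor, and successor in $\Occ(X)$.

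Each record is found from the previous one by one $\lcp$ query and one predecessor query. The heads, the entries of $A_Y$, and the sets $\Left(x)$ and $\Right(x)$ are found by binary search on weights. We evaluate $\nxt_r$ at most $O(nK)$ times. Each evaluation needs a binary search, $r$ period tests, and the marks of $r^2$ strings. We draw a mark when it is first needed and remember it by name. We compute the total size of the links from~\eqref{eq:link}, and start over if it exceeds twice the bound on its expectation. After $O(1)$ expected attempts, we fill in the $O(nR\log n)$ elements of the links.

The exceptional repeats are listed by trying the $O(n\log^2n)$ triples in the proof of Lemma~\ref{lem:exc}. For consecutive guide elements $u<y<v$, the last occurrence of $S[u,v)$ before $u$ tells when $[u,v)$ becomes $i$-repeated. Each catalog window likewise tells when it enters the finger. We process these events with a priority queue. There are $n\log^{O(1)}n$ items and events, and each takes polylogarithmic expected time. The construction therefore takes $n\log^{O(1)}n$ expected time.

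\section{Approximate Parses in Linear Space}\label{sec:approx}

A variant of the guide gives linear space and $O(z)$ time if we allow a few more phrases. An \emph{$i$-parse} of an interval is a partition into pieces, each of which is a single letter or is $i$-repeated and given with a source. An $i$-parse of $[i,j)$ is decoded exactly like an LZ77 parse. The \emph{cost} of an interval is the smallest number of pieces in an $i$-parse of it. Costs do not increase as $i$ decreases.

\paragraph{Data structure}
Let $0<\epsilon\le1$ and $\tau=1+\lceil6/\epsilon\rceil$. For each $i$ we store the first $\tau$ phrases of the LZ77 parse of $S[i,n)$. We also maintain a partition of $[i,n)$ into \emph{blocks}, in a partially persistent list. To pass from $i+1$ to $i$, we add the block $[i,i+1)$, and then merge adjacent blocks as long as some adjacent pair has total cost at most $\tau$. Thus every block has cost at most $\tau$, and any two adjacent blocks have total cost at least $\tau+1$. Each block points to an $i$-parse with the fewest pieces. We allocate a new one when the block is created and when its cost drops.

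\paragraph{Algorithm}
If the stored LZ77 phrases for $i$ reach $j$, we report those that start before $j$. Otherwise $z>\tau$, and we report the pieces that start before $j$ in version $i$ of the list. In both cases we cut the last piece at $j$.

\paragraph{Analysis}
There are at most $n$ merges. The total cost of the blocks increases only when a block is added, and then by one, so there are at most $n$ drops. The space is therefore $O(n\tau)$.

Suppose $z>\tau$ and $\beta$ blocks intersect $[i,j)$. Cut the LZ77 phrases at the block borders. This shows that the first $\beta-1$ blocks and the part of the last block before $j$ have total cost at most $z+\beta-1$. Let $c$ be the cost of that last part. The stored parse of the last block has at most $c+1$ pieces starting before $j$. Otherwise we could replace them by $c$ pieces and the remainder of the cut piece, and obtain a smaller parse. So we report at most $z+\beta$ pieces.

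Pairing up the first $\beta-1$ blocks gives $(\beta-2)(\tau+1)/2\le z+\beta-1$. Hence
\[
\beta\le2+\frac{2(z+1)}{\tau-1}\le\frac{6z}{\tau-1}\le\epsilon z .
\]
Each piece is reported in constant time, and we have the following.

\begin{theorem}\label{thm:approx}
For any $0<\epsilon\le1$ there is an $O(n/\epsilon)$ space data structure that, given $i<j$, reports an $i$-parse of $[i,j)$ with at most $(1+\epsilon)z$ pieces in $O(z)$ worst-case time, where $z$ is the number of LZ77 phrases of $S[i,j)$.
\end{theorem}

\section{Open Problems}

We have shown that LZ77 substring compression takes constant time per phrase in almost linear space. Several questions remain.
\begin{itemize}
\item Can the exact parse be reported in $O(z)$ time with $O(n)$ space? Everything outside Lemma~\ref{lem:lists} already meets these bounds, so constant time and linear space in that lemma would suffice.
\item Do the same bounds hold for LZ77 without self-references, or when the query also specifies a context substring as in~\cite{KKLL14}?
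\item Can the data structure be built deterministically in $O(n\log n)$ time or less?
\end{itemize}

\end{document}
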